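\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\db}{\overline{\partial}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Holonomy and jumping curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holomorphic bundles arise when a fixed connection is pulled back by the smooth maps, in a given homotopy class, from a compact Riemann surface. The only constraint is the holonomy reduction. For a unitary connection on a bundle over any connected manifold, this gives the complete list of splitting types of smooth spheres in each class. In particular, if the holonomy algebra is non-abelian, then every class contains jumping curves of infinitely many types, even when the bundle is trivial. This strengthens, and in the abelian case corrects, an existence theorem of Savelyev. We prove the result in families, as an $h$-principle, and deduce Savelyev's conjecture that his Yang-Mills invariants are homotopy invariants.
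\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a complex vector bundle of rank $r$ over a connected smooth manifold $X$, and let $A$ be a connection on $E$. If $u:\Sigma\to X$ is a smooth map from a compact connected Riemann surface, the $(0,1)$-part $\db_u$ of $u^*A$ makes $u^*E$ into a holomorphic bundle, which we call $E_u$. When $\Sigma=\CP^1$ we have $E_u\cong\bigoplus_i\mathcal{O}(d_i)$, and the unordered list $(d_1,\dots,d_r)$ is the \emph{splitting type} of $u$. Following Savelyev \cite{Sav}, we call $u$ a \emph{jumping curve} if some $d_i$ is non-zero.

The main theorem of \cite{Sav} asserts that if $X$ is simply connected, $E$ is non-trivial and $A$ is unitary, then every class in $\pi_2(X)$ contains a jumping curve. It does not say which splitting types occur. We find all of them, with no hypothesis on the topology of $X$ or $E$.

Fix a point $x_0\in X$ and a frame $p_0$ of $E_{x_0}$, unitary if $A$ is unitary. Let $H\subset GL_r(\mathbb{C})$ be the holonomy group, $\h$ its Lie algebra, and $P\to X$ the holonomy bundle, which is a principal $H$-bundle. For $\beta\in\pi_2(X,x_0)$, let $\delta(\beta)\in\pi_1(H)$ be the class of the clutching function of the pull-back of $P$ to $S^2$. The sign is chosen so that $\delta$ is the degree when $H=U(1)$.

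\begin{theorem}\label{thm.main}
Let $A$ be a unitary connection on a Hermitian bundle $E$ over a connected manifold $X$, and let $\beta\in\pi_2(X,x_0)$. The splitting types of the smooth spheres in class $\beta$ are exactly the lists of weights on $\mathbb{C}^r$ of the homomorphisms
\[
\lambda:S^1\to H\quad\text{with}\quad[\lambda]=\delta(\beta).
\]
In particular:
\begin{enumerate}
\item If $\h$ is non-abelian, infinitely many splitting types occur in class $\beta$.
\item If $\h\supset\mathfrak{su}(r)$, every list with $\sum d_i=\langle c_1(E),\beta\rangle$ occurs.
\item If $\h$ is abelian, exactly one splitting type occurs in class $\beta$, and it is trivial if and only if $\delta(\beta)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.simple}
Let $X$ be simply connected and $A$ unitary. Unless $(E,A)$ is a direct sum of line bundles with connection, every class contains jumping curves of infinitely many splitting types. If $E$ is non-trivial, then in all cases some class contains a jumping curve.
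\end{corollary}

The exception is necessary, so the statement in the arXiv version of \cite{Sav} needs a correction. Take $\mathcal{O}(1)\oplus\mathcal{O}(-1)$ over $\CP^2$ with a direct sum connection. This bundle has $c_1=0$ and $c_2\neq0$, but no null-homotopic sphere jumps. The argument in \cite{Sav} uses that the classifying map is non-zero on some $\pi_k(X)$ with $k>2$, which does not follow from non-triviality of $E$. When that condition does hold, $E$ is not a sum of line bundles, and the first part of Corollary \ref{cor.simple} applies.

In the holomorphic setting, a bundle on $\CP^n$ that is trivial on all lines is trivial \cite{OSS}. Biswas and dos Santos \cite{BdS} proved the corresponding statement for rational curves on rationally connected projective manifolds; see also Pan \cite{Pan}. Our results concern smooth maps only. For these, \cite{Sav} is the closest earlier work that we know of.

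\subsection{Higher genus and an $h$-principle}
In this subsection $A$ need not be unitary. We call a Dolbeault operator on $u^*E$ \emph{admissible} if it is the $(0,1)$-part of some connection on the principal $H$-bundle $u^*P$. The operator $\db_u$ is admissible, and up to isomorphism and homotopy there is no other restriction on it.

\begin{theorem}\label{thm.genus}
Let $u_0:\Sigma\to X$ be smooth. A holomorphic bundle on $\Sigma$ is isomorphic to $E_u$, for some smooth $u$ homotopic to $u_0$, if and only if it is isomorphic to $(u_0^*E,D)$ for some admissible $D$. The same holds for based maps and based homotopies. In the unbased statement, $u$ can be chosen to be an immersion if $\dim X\geq4$, and an embedding if $\dim X\geq5$.
\end{theorem}

For example, if $H=U(r)$ then all Dolbeault operators are admissible, so every holomorphic bundle of rank $r$ and degree $\deg u_0^*E$ is obtained. Every Hermitian bundle over a manifold of dimension at least two has a connection with $H=U(r)$, by Lemma \ref{lem.full}. Thus a single connection on $\mathbb{R}^2\times\mathbb{C}^r$ induces all holomorphic bundles of rank $r$ and degree zero on all compact Riemann surfaces.

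Theorem \ref{thm.genus} holds in families. Fix $z_*\in\Sigma$, and let $\M$ be the space of smooth maps $\Sigma\to X$ that equal $x_0$ near $z_*$. Let $\F$ be the space of pairs $(u,D)$, where $u\in\M$ and $D$ is an admissible operator on $u^*E$. Both spaces carry the direct limit topology described in Section \ref{sec.prelim}. For a set $\R$ of isomorphism classes of holomorphic bundles on $\Sigma$, put
\[
\M_\R=\{u\in\M: E_u\in\R\},\qquad \F_\R=\{(u,D)\in\F:(u^*E,D)\in\R\}.
\]

\begin{theorem}\label{thm.h}
For every $\R$, the inclusion $\M_\R\to\F_\R$, $u\mapsto(u,\db_u)$, is a weak homotopy equivalence.
\end{theorem}

The condition $\R$ need not be open. It may consist of a single bundle, stable or not. Here is one consequence.

\begin{corollary}\label{cor.locus}
If $\Sigma=\CP^1$ and $H=U(r)$, the subspace of $\M$ consisting of non-jumping curves is weakly equivalent to $\Omega^2P$.
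\end{corollary}

The proof of Theorem \ref{thm.h} does not use the Yang-Mills flow. In a small square of $\Sigma$ we insert a fine grid of bubbles, each running along a path in $X$ that detects the whole holonomy algebra. The resulting Dolbeault operators converge weakly to a prescribed one, and a fixed point argument turns this into an exact isomorphism.

Several of the ideas come from elsewhere. The use of fast oscillations is modelled on convex integration \cite{Gro}. The one-dimensional analogue of the theorem is the homotopy lifting property for horizontal paths; see \cite{BL} and its references. Concentrating a change of holomorphic structure in a disc is familiar from loop groups \cite{PS}. Inducing a connection itself by a map is a classical problem \cite{NR, Gro}, solved for suitable targets of large dimension. Here the target connection is arbitrary, and we prescribe only the holomorphic bundle.

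\subsection{Savelyev's invariants}
For a sphere $u$ of splitting type $(d_i)$, put $|u|_A=\sum d_i^2$. Let $\Omega^2X$ be the space of smooth based spheres, with the constant map as base point. For a Hermitian bundle $E$ and $n\geq1$, the invariant introduced in \cite{Sav} is
\[
\zeta_{YM}(E,n)=\inf_{A,f}\ \sup_{s\in S^n}|f(s)|_A.
\]
Here $A$ runs over the unitary connections, and $f$ over the based maps $S^n\to\Omega^2X$ whose image in $\pi_n(\Omega^2BU(r))$ under the classifying map of $E$ is non-zero. The value is $0$ if there is no such $f$. Conjecture 1.4 of \cite{Sav} states that the invariant $\zeta_{YM}(E)$, obtained from these by an infimum over $n$, is preserved by homotopy equivalences. We prove this for each $n$ separately.

\begin{theorem}\label{thm.zeta}
If $h:X'\to X$ is a smooth homotopy equivalence, then $\zeta_{YM}(h^*E,n)=\zeta_{YM}(E,n)$ for all $n\geq1$. Moreover, the infimum over $A$ is attained by every connection with holonomy $U(r)$.
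\end{theorem}

\section{Preliminaries}\label{sec.prelim}
Manifolds have no boundary. The holonomy group has its Lie group topology, and need not be connected or closed in $GL_r(\mathbb{C})$. The holonomy bundle $P$ consists of the frames obtained from $p_0$ by parallel transport, so any two of its points are joined by a piecewise smooth horizontal path. The connection restricts to $P$, with an $\h$-valued connection form $\omega$ and curvature $\Omega$. By the Ambrose-Singer theorem, the values of $\Omega$ on pairs of horizontal vectors of $P$ span $\h$. See \cite[Chapter II, Theorems 7.1 and 8.1]{KN}.

If $w_\epsilon$ is a family of maps into $P$ whose variation field $Y$ at $\epsilon=0$ is horizontal, Cartan's formula gives
\begin{equation}\label{eq.var}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}w_\epsilon^*\omega=\Omega(Y,dw_0).
\end{equation}

Let $\g=\h+i\h\subset\mathfrak{gl}_r(\mathbb{C})$ and $\g_E=P\times_H\g\subset\End E$. Since
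\[
(b_1dx+b_2dy)^{0,1}=\tfrac12(b_1+ib_2)\,d\bar z,
\]
the admissible operators on $u^*E$ are exactly the operators $\db_u+\alpha$ with $\alpha\in\Omega^{0,1}(\Sigma,u^*\g_E)$. For an admissible $D$, the commutator $[D,\cdot\,]$ is a Dolbeault operator on $u^*\g_E$. If $\xi$ is a section of $u^*\g_E$, then
\begin{equation}\label{eq.gauge}
e^{-\xi}De^{\xi}=D+\frac{1-e^{-\ad\xi}}{\ad\xi}\,[D,\xi],
\end{equation}
and this operator is again admissible.

Choose discs $U_1\supset U_2\supset\cdots$ shrinking to $z_*$. The maps $u$ equal to $x_0$ on $U_j$ form a space with the $C^\infty$ topology, as do the pairs $(u,\alpha)$ with $u$ of this kind. We give $\M$ and $\F$ the direct limit topology over $j$. A compact family in either space lies in a single stage. Continuity of families of smooth objects always refers to the $C^\infty$ topology, unless we say otherwise.

We also fix a smooth map $\rho:\Sigma\to\Sigma$ that equals $z_*$ near $z_*$, together with a smooth based homotopy from the identity to $\rho$. Composition with $\rho$ moves any compact family of based maps into $\M$.

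\begin{lemma}\label{lem.transport}
Let $u_{t,s}:\Sigma\to X$ be a continuous family of smooth maps, with $t$ in a compact space and $s\in[0,1]$. There is a continuous family of smooth isomorphisms of $H$-bundles $u_{t,0}^*P\to u_{t,s}^*P$. They are the identity for $s=0$, and over every point $z$ at which $u_{t,s}(z)$ is independent of $s$.
\end{lemma}
\begin{proof}
Fix a metric on $X$ and a large $N$. Compose the parallel transports along the short geodesics from $u_{t,js/N}(z)$ to $u_{t,(j+1)s/N}(z)$, for $0\leq j<N$.
\end{proof}

These isomorphisms carry admissible operators to admissible operators. We refer to this as \emph{transport}.

For Theorem \ref{thm.main} we need two further results.
\begin{itemize}
\item A connected Lie group with a bi-invariant Riemannian metric is the product of a compact group and a vector group \cite[Lemma 7.5]{Mil}.
\item If $K$ is a compact connected Lie group, every holomorphic principal $K_{\mathbb{C}}$-bundle on $\CP^1$ is induced from $\mathcal{O}(1)$ by the complexification of a homomorphism $S^1\to K$ \cite{Groth}.
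\end{itemize}

\section{Proofs}
We begin by constructing a single bubble. Let $S=[0,1]^2\subset\mathbb{C}$. Derivatives with respect to a variable in $\g$ are taken over $\mathbb{R}$.

\begin{lemma}\label{lem.bubble}
There are a smooth horizontal path $c:[0,1]\to P$ with $c(0)=p_0$, a smooth function $\chi:\mathbb{C}\to[0,1]$, and a smooth family of maps $w_v:\mathbb{C}\to P$, $v\in\g$, with the following properties.
\begin{enumerate}
\item Outside a fixed compact subset of the interior of $S$ we have $\chi=0$ and $w_v=p_0$.
\item $w_0=c\circ\chi$, and the fields $\frac{d}{d\epsilon}|_{\epsilon=0}\,w_{\epsilon v}$ are horizontal.
\item If $(w_v^*\omega)^{0,1}=a(v,z)\,d\bar z$, then $a(0,z)=0$ and
\[
\int_S\partial_va(0,z)\,dx\,dy=\mathrm{id}_\g.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose points $p_1,\dots,p_m\in P$ and horizontal vectors $e_j,e_j'$ at $p_j$ such that the elements $\Omega(e_j,e_j')$ span $\h$. There is a smooth horizontal path $c$ starting at $p_0$ with $c(\tau_j)=p_j$ and $c'(\tau_j)=e_j'$, where $0<\tau_1<\dots<\tau_m<1$. To obtain it, join short horizontal arcs through the $p_j$ by horizontal paths, and reparametrize so as to stop to infinite order at each corner.

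Let $\chi$ be a bump function, radial about the center of $S$, that takes the value $\tau_j$ on a circle $C_j$ along which $d\chi\neq0$. Put $w_0=c\circ\chi$, so that $w_0^*\omega=0$. For horizontal fields $Y$ along $w_0$ with compact support in the interior of $S$, define the real linear map
\[
\Lambda(Y)=\int_S\Omega\big(Y,c'(\chi)\big)\,\frac{\partial\chi}{\partial\bar z}\,dx\,dy\in\g.
\]
Its image is closed, since $\g$ is finite dimensional. By concentrating $Y$ at a point $z\in C_j$, we see that the image contains $\partial_{\bar z}\chi(z)\,\Omega(e_j,e_j')$. As $z$ runs over $C_j$, the non-zero number $\partial_{\bar z}\chi(z)$ takes every argument. Hence $\Lambda$ is onto $\g$.

Let $v\mapsto Y_v$ be a real linear right inverse of $\Lambda$. Set $w_v=\exp_{w_0}Y_v$, using a complete metric on $P$. Properties (1) and (2) are clear, and (3) follows from \eqref{eq.var}.
\end{proof}

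We now place many bubbles side by side. Let $U$ be a disc about $z_*$, with a holomorphic coordinate in which $S\subset U\setminus\{z_*\}$. Let $u:\Sigma\to X$ equal $x_0$ on $U$, and trivialize $u^*P$ over $U$ by $p_0$. Write $\mathcal{C}$ for the space of smooth $\g$-valued functions with compact support in the interior of $S$. We identify $\phi\in\mathcal{C}$ with the form $\phi\,d\bar z\in\Omega^{0,1}(\Sigma,u^*\g_E)$.

Divide $S$ into $n^2$ cells $q+\frac1nS$. For a continuous function $\psi:S\to\g$, define $\sigma:U\to P$ by
\[
\sigma(z)=w_{\psi(q)/n}\big(n(z-q)\big)\quad\text{on the cell }q+\tfrac1nS,
\]
and by $\sigma=p_0$ off $S$. Let $u^{n,\psi}$ be the smooth map that equals the projection of $\sigma$ to $X$ on $U$, and equals $u$ elsewhere. Sending $p_0$ to $\sigma(z)$ identifies $u^*P$ with $(u^{n,\psi})^*P$. Under this identification,
\begin{equation}\label{eq.plant}
\db_{u^{n,\psi}}=\db_u+\Phi_n(\psi),
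\end{equation}
where $\Phi_n(\psi)\in\mathcal{C}$ is given on each cell by
\[
\Phi_n(\psi)(z)=n\,a\big(\psi(q)/n,\;n(z-q)\big).
\]
The map $\Phi_n$ depends smoothly on finitely many values of $\psi$, and $\Phi_n(0)=0$.

\begin{lemma}\label{lem.average}
If $\psi_n\to\psi$ and $\dot\psi_n\to\dot\psi$ in $C^0(S,\g)$, then
\[
\Phi_n(\psi_n)\rightharpoonup\psi,\qquad d\Phi_n(\psi_n)\dot\psi_n\rightharpoonup\dot\psi
\]
weakly in $L^4(S)$. The same holds along any sequence of values of $n$ tending to infinity.
\end{lemma}
\begin{proof}
Extend $b(z)=\partial_va(0,z)$ periodically from $S$ to $\mathbb{C}$. By Taylor's formula and uniform continuity, uniformly on $S$ we have
\[
\Phi_n(\psi_n)=b(nz)\psi(z)+o(1),\qquad d\Phi_n(\psi_n)\dot\psi_n=b(nz)\dot\psi(z)+o(1).
\]
The bounded functions $b(nz)$ converge weakly to the mean of $b$, which is the identity by Lemma \ref{lem.bubble}.
\end{proof}

For the next two statements, keep $u$ fixed and put $W=u^*E$ and $\g_W=u^*\g_E$. Let $\mathcal{D}$ be the affine space of admissible operators on $W$, and let $T$ be a compact metric space.

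\begin{lemma}\label{lem.inverse}
Let $D_t\in\mathcal{D}$, $t\in T$, be a continuous family. There are a finite dimensional subspace $V\subset\mathcal{C}$ and a norm continuous family of bounded linear operators
\[
R_t:L^4(\Lambda^{0,1}\otimes\g_W)\to W^{1,4}(\g_W)\oplus V
\]
such that $R_t\theta=(\xi,\eta)$ satisfies $[D_t,\xi]-\eta=\theta$. If $\theta_t$ is a continuous family of smooth forms, then $R_t\theta_t$ is smooth, and continuous in $t$ in the $C^\infty$ topology.
\end{lemma}
\begin{proof}
The operator $[D_t,\cdot\,]:W^{1,4}\to L^4$ is Fredholm. By Serre duality, its cokernel is dual to the space of holomorphic sections of $K_\Sigma\otimes\g_W^*$. A section that annihilates $\mathcal{C}$ vanishes on $S$, and hence everywhere. So for each $t$ some finite dimensional subspace of $\mathcal{C}$ spans the cokernel.

Surjectivity is an open condition and $T$ is compact. Hence one subspace $V$ makes the operators $(\xi,\eta)\mapsto[D_t,\xi]-\eta$ onto for all $t$. They have continuous right inverses locally in $t$, and we combine these by a partition of unity on $T$. The last assertion follows from the elliptic estimates for $[D_t,\xi_t]=\theta_t+\eta_t$.
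\end{proof}

The next step passes from weak approximation to an exact isomorphism.

\begin{proposition}\label{prop.exact}
Let $\db_t\in\mathcal{D}$ and $\phi_t\in\mathcal{C}$, $t\in T$, be continuous families. For all large $n$ there are continuous families $\psi_t\in\mathcal{C}$ and $\xi_t\in C^\infty(\g_W)$ such that
\begin{equation}\label{eq.exact}
e^{-\xi_t}(\db_t+\phi_t)e^{\xi_t}=\db_t+\Phi_n(\psi_t).
\end{equation}
Moreover, $\psi_t=0$ and $\xi_t=0$ whenever $\phi_t=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem.inverse} to $D_t=\db_t+\phi_t$. We look for $\psi_t=\phi_t+\eta_t$ with $\eta_t\in V$. Put $\Psi(x)=x/(1-e^{-x})$, which is holomorphic for $|x|<2\pi$ and has $\Psi(0)=1$. By \eqref{eq.gauge}, for small $\xi$ equation \eqref{eq.exact} is equivalent to
\begin{equation}\label{eq.semilinear}
[D_t,\xi]=\Psi(\ad\xi)\big(\Phi_n(\phi_t+\eta)-\phi_t\big).
\end{equation}

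Let $\mathcal{B}=C^{1/4}(\g_W)\oplus V$, where $C^{1/4}$ is the H\"older space. Since $W^{1,4}\subset C^{1/2}$, each $R_t$ is compact as an operator into $\mathcal{B}$. Near $0\in\mathcal{B}$ define
\begin{align*}
\Gamma_{n,t}(\xi,\eta)&=R_t\Big[\Psi(\ad\xi)\big(\Phi_n(\phi_t+\eta)-\phi_t\big)-\eta\Big],\\
\Gamma_{\infty,t}(\xi,\eta)&=R_t\Big[\big(\Psi(\ad\xi)-1\big)\eta\Big].
\end{align*}
A fixed point of $\Gamma_{n,t}$ solves \eqref{eq.semilinear}. The map $\Gamma_{\infty,t}$ vanishes to second order at $0$, uniformly in $t$. Choose $\epsilon>0$ such that on the closed ball $\mathcal{B}_\epsilon$ we have $|\ad\xi|\leq1$ pointwise, and $\|d\Gamma_{\infty,t}\|\leq1/4$ for all $t$.

We claim that $\Gamma_{n,t}-\Gamma_{\infty,t}$ and its derivative tend to zero uniformly on $T\times\mathcal{B}_\epsilon$. Put $e_n=\Phi_n(\phi_t+\eta)-\phi_t-\eta$. The difference equals $R_t[\Psi(\ad\xi)e_n]$, and its derivative in the direction $(\dot\xi,\dot\eta)$ equals
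\[
R_t\Big[\big(d\Psi(\ad\xi)\ad\dot\xi\big)e_n+\Psi(\ad\xi)\big(d\Phi_n(\phi_t+\eta)\dot\eta-\dot\eta\big)\Big].
\]
If the claim failed, there would be a sequence $n\to\infty$, with parameters $t_n$, points $(\xi_n,\eta_n)\in\mathcal{B}_\epsilon$ and unit vectors $(\dot\xi_n,\dot\eta_n)$, along which one of these two expressions stays away from zero. After passing to a subsequence, $t_n$ converges, $\eta_n$ and $\dot\eta_n$ converge in $V$, and $\xi_n$ and $\dot\xi_n$ converge in $C^0$ by Arzel\`a-Ascoli. By Lemma \ref{lem.average}, both expressions in square brackets then tend weakly to zero in $L^4$. The operators $R_{t_n}$ converge in norm to a compact operator, so the images tend to zero in $\mathcal{B}$. This contradiction proves the claim.

For large $n$ and all $t$ we therefore have $\|\Gamma_{n,t}(0)\|\leq\epsilon/2$, and $\|d\Gamma_{n,t}\|\leq1/2$ on $\mathcal{B}_\epsilon$. So $\Gamma_{n,t}$ is a contraction of $\mathcal{B}_\epsilon$. Its unique fixed point $(\xi_t,\eta_t)$ depends continuously on $t$. If $\phi_t=0$, then $\Gamma_{n,t}(0)=0$, and the fixed point is $0$.

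Finally, fix $n$. The fixed point equation shows that $\xi_t$ is continuous in $t$ with values in $W^{1,4}$. If it is continuous with values in $W^{k,4}$, $k\geq1$, then so is the right side of \eqref{eq.semilinear}. Ellipticity then gives continuity with values in $W^{k+1,4}$. Hence $\xi_t$ is a continuous family of smooth sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.h}]
Let $T$ be the closed unit ball of dimension $k\geq0$. Let $(u_t,D_t)$, $t\in T$, be a continuous family in $\F_\R$ with $D_t=\db_{u_t}$ for $t\in\partial T$. It suffices to deform this family into $\M_\R$ through maps of pairs $(T,\partial T)\to(\F_\R,\M_\R)$; see \cite[Section 4.1]{Hat}.

All the $u_t$ equal $x_0$ on one disc $U$ about $z_*$. Choose $S\subset U\setminus\{z_*\}$ as above. Transport along the homotopy $u_{st}$ identifies every $u_t^*P$ with $u_0^*P$, by the identity over $U$. We may thus regard $\db_t=\db_{u_t}$ and $D_t=\db_t+\alpha_t$ as operators on the fixed bundle $W=u_0^*E$. Here $\alpha_t=0$ for $t\in\partial T$.

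\emph{Step 1: concentrating $\alpha_t$ in $S$.} Apply Lemma \ref{lem.inverse} to the family $D_{t,s}=\db_t+s\alpha_t$, parametrized by $T\times[0,1]$, and put $(\xi_{t,s},\eta_{t,s})=R_{t,s}\alpha_t$. Define automorphisms $g_{t,s}$ of $W$ by the pointwise linear equation
\[
\partial_sg_{t,s}=-\xi_{t,s}\,g_{t,s},\qquad g_{t,0}=1.
\]
Conjugation by $g_{t,s}$ preserves $\g_W$, because $\xi_{t,s}$ is a section of this bundle of Lie algebras. Omitting the indices on $g$, $\xi$ and $\eta$, we compute
\[
\partial_s\big(g^{-1}D_{t,s}\,g\big)=g^{-1}\big(\alpha_t-[D_{t,s},\xi]\big)g=-g^{-1}\eta\,g\in\mathcal{C}.
\]
Integration gives $g_{t,1}^{-1}D_t\,g_{t,1}=\db_t+\phi_t$ for a continuous family $\phi_t\in\mathcal{C}$.

The operators $g_{t,s}^{-1}D_t\,g_{t,s}$ are admissible, since their $s$-derivative $-g^{-1}[D_t,\xi]g$ is $\g_W$-valued. They are isomorphic to $D_t$. So they define a homotopy in $\F_\R$ from $(u_t,D_t)$ to $(u_t,\db_t+\phi_t)$. For $t\in\partial T$ we have $g_{t,s}=1$, so the homotopy is constant there and $\phi_t=0$.

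Now choose $n$, $\psi_t$ and $\xi_t$ by Proposition \ref{prop.exact}.

\emph{Step 2: inserting the paths.} For $s\in[0,1]$, replace $u_t$ on each cell by the projection of the map
\[
z\mapsto c\big(s\,\chi(n(z-q))\big).
\]
This deforms $u_t$ to $u_t^{n,0}$. As before, we use the displayed lifts to identify the pulled back bundles with $W$. The lifts are horizontal, so the induced operator is $\db_t$ throughout. Pairing the deformed maps with the operator $\db_t+\phi_t$ gives a homotopy in $\F_\R$. It stays in $\M_\R$ for $t\in\partial T$.

\emph{Step 3: opening the bubbles.} With the identification used in \eqref{eq.plant}, consider the pairs
\[
\Big(u_t^{n,s\psi_t},\ e^{-s\xi_t}(\db_t+\phi_t)e^{s\xi_t}\Big),\qquad s\in[0,1].
\]
They lie in $\F_\R$, and at $s=0$ they agree with the end of Step 2. For $t\in\partial T$ they are independent of $s$. By \eqref{eq.exact} and \eqref{eq.plant}, at $s=1$ they lie in $\M_\R$ for all $t$.

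The maps were changed only on $S$, so they equal $x_0$ on a fixed neighborhood of $z_*$ throughout. The three steps together give the required deformation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.genus}]
If $u$ is homotopic to $u_0$, transport carries $\db_u$ to an admissible operator on $u_0^*E$. Conversely, let $D$ be admissible. Deform $u_0$ into $\M$, by a based homotopy if $u_0$ is based, and transport $D$. Let $\R$ consist of the single class of $(u_0^*E,D)$. The surjectivity on $\pi_0$ in Theorem \ref{thm.h} gives the required $u\in\M_\R$.

It remains to put $u$ in general position without changing the isomorphism class of $E_u$. For a vector field $Y$ along $u$, let $u_Y=\exp_uY$, using a complete metric on $X$. Identify $u_Y^*P$ with $u^*P$ by parallel transport along the geodesics. By \eqref{eq.var}, the derivative of $\db_{u_Y}$ at $Y=0$ is $F_A(Y,du)^{0,1}$, where $F_A$ is the curvature on $X$. Let $\kappa(Y)\in H^1(\Sigma,u^*\g_E)$ be the class of this form.

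Choose three disjoint squares $S_1,S_2,S_3$ in a disc on which $u=x_0$, and in each perform the modification $u\mapsto u^{n,0}$. This does not change $E_u$. Among the variations supported in $S_i$ are now all the forms $d\Phi_n(0)\psi$, and these converge weakly to $\psi$ as $n\to\infty$. By Lemma \ref{lem.inverse}, finitely many $\psi$ span $H^1$. Hence for large $n$:
\begin{itemize}
\item[$(*)$] for each $i$, the map $\kappa$ is onto when restricted to fields supported in $S_i$.
\end{itemize}
Condition $(*)$ says that the operators $(Y,\xi)\mapsto F_A(Y,du)^{0,1}+[\db_u,\xi]$ are onto for $Y$ in certain finite dimensional spaces. It therefore persists under small perturbations of $u$. Any two points of $\Sigma$ miss one of the squares. So $(*)$ implies that a field in $\ker\kappa$ can have any prescribed $1$-jets at any two distinct points.

Let $\mathcal{Y}$ be a finite dimensional space of fields on which $\kappa$ is onto. Apply the implicit function theorem to the map
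\[
\mathcal{Y}\oplus W^{1,4}\to L^4,\qquad (Y,\xi)\mapsto e^{-\xi}\,\db_{u_Y}\,e^{\xi}-\db_u.
\]
Near the origin its zero set is a finite dimensional manifold $Z$, and $T_0Z$ projects onto $\mathcal{Y}\cap\ker\kappa$. By elliptic regularity, $E_{u_Y}\cong E_u$ for all $(Y,\xi)\in Z$.

By compactness of $\Sigma$, we can choose $\mathcal{Y}$ so that $\mathcal{Y}\cap\ker\kappa$ maps onto the $1$-jets at every point. After shrinking $Z$, the jet map $Z\times\Sigma\to J^1(\Sigma,X)$ is then a submersion. The non-injective jets form a finite union of submanifolds of codimension at least $\dim X-1$. If $\dim X\geq4$, parametric transversality gives an immersion $u_Y$ arbitrarily close to $u$. Replace $u$ by such an immersion, close enough that $(*)$ still holds.

There is now a $\nu>0$ such that all maps $C^1$-close to $u$ are immersions and separate distinct points at distance less than $\nu$. Repeat the construction, choosing $\mathcal{Y}$ so that evaluation into $X\times X$ is a submersion near the compact set of pairs at distance at least $\nu$. The diagonal has codimension $\dim X$. If $\dim X\geq5$, almost every member of the family close to $u$ misses it on these pairs, and so is an embedding.
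\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $u_0$ be a based map in class $\beta$. Let $H^0$ be the identity component of $H$, and let $Q$ be the component of $u_0^*P$ through $p_0$. Then $Q$ is the principal $H^0$-bundle on $S^2$ classified by $\delta(\beta)$. By Theorem \ref{thm.genus}, we must find the splitting types defined by connections on $Q$.

Suppose that $\lambda:S^1\to H$ has class $\delta(\beta)$ and weights $d_i$. Then $Q$ is isomorphic to the bundle induced by $\lambda$ from the unit circle bundle of $\mathcal{O}(1)$. The induced connection defines the holomorphic bundle $\bigoplus\mathcal{O}(d_i)$.

Conversely, let $B$ be a connection on $Q$. Since $H^0\subset U(r)$, it has a bi-invariant metric, so $H^0\cong K\times\mathbb{R}^b$ with $K$ compact and connected. The bundle $Q$ reduces to a $K$-bundle $Q_K$. We can write $B=B_K+\theta$, where $B_K$ is a connection on $Q_K$ and $\theta$ is a $1$-form with values in the central subalgebra $\mathfrak{z}=\mathrm{Lie}(\mathbb{R}^b)$. As $H^1(\CP^1,\mathcal{O})=0$, we have $\theta^{0,1}=\db f$ for some $f:\CP^1\to\mathfrak{z}+i\mathfrak{z}$. Then $\db_B=e^{-f}\,\db_{B_K}e^f$, so $B$ and $B_K$ give the same splitting type.

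The connection $B_K$ makes the complexification of $Q_K$ a holomorphic $K_{\mathbb{C}}$-bundle. By Grothendieck's theorem, this bundle is induced from $\mathcal{O}(1)$ by some $\lambda:S^1\to K$. The splitting type is the list of weights of $\lambda$. Comparing topological types gives $[\lambda]=\delta(\beta)$ in $\pi_1(K_{\mathbb{C}})=\pi_1(K)=\pi_1(H)$. This proves the first assertion.

Every class in $\pi_1(K)$ contains a homomorphism $\lambda$ into a maximal torus. If $\h$ is non-abelian, this torus has a coroot $\gamma$, which is null-homotopic in $K$. The homomorphisms $\lambda\gamma^m$, $m\in\mathbb{Z}$, all lie in the class of $\lambda$. Their weights are unbounded, because $K$ acts faithfully on $\mathbb{C}^r$. This gives (1).

In case (2), $H^0$ is $SU(r)$ or $U(r)$, and the class of a homomorphism is determined by the sum of its weights. In case (3), $K$ is a torus, so each class contains exactly one homomorphism. That homomorphism is trivial exactly for the zero class.
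\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.simple}]
Here $H$ is connected. If it is non-abelian, apply Theorem \ref{thm.main}(1). If it is abelian, then $\mathbb{C}^r$ is a sum of $H$-invariant lines, so $(E,A)$ is a sum of line bundles $L_i$ with connection. The splitting type in class $\beta$ is then the list of the numbers $\langle c_1(L_i),\beta\rangle$. We have $H^2(X;\mathbb{Z})=\mathrm{Hom}(\pi_2X,\mathbb{Z})$. So if these numbers vanish for all $\beta$, every $L_i$ is trivial, and so is $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.locus}]
Take $\R=\{\mathcal{O}^{\oplus r}\}$. For $(u,D)\in\F_\R$ there is a unique $D$-holomorphic frame of $u^*E$ with value $p_0$ at $z_*$. It depends continuously on $(u,D)$, since the kernels of a continuous family of surjective elliptic operators form a vector bundle. Conversely, a smooth frame determines a Dolbeault operator, which is admissible because $\g=\mathfrak{gl}_r(\mathbb{C})$.

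Thus $\F_\R$ is the space of smooth based maps from $S^2$ to the full frame bundle of $E$ whose projection to $X$ is constant near $z_*$. Composition with the homotopy from the identity to $\rho$ shows that this space is weakly equivalent to the double loop space of the frame bundle. The frame bundle deformation retracts onto $P$. Now apply Theorem \ref{thm.h}.
\end{proof}

\begin{lemma}\label{lem.full}
If $\dim X\geq2$, every Hermitian bundle on $X$ has a unitary connection with holonomy $U(r)$.
\end{lemma}
\begin{proof}
Take coordinates $y_1,y_2,\dots$ and a unitary frame on a ball. Choose a unitary connection that equals $d+m(y_1)\,dy_2$ on a smaller ball, where the values of $m'$ there span $\mathfrak{u}(r)$. The frame is parallel along the $y_1$-axis, and the curvature is $m'(y_1)\,dy_1\wedge dy_2$. Hence $\h=\mathfrak{u}(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.zeta}]
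Let $f:(S^n,s_0)\to\Omega^2X$ be a based map. Consider the continuous families of Dolbeault operators $D_s$ on $f(s)^*E$ such that $D_{s_0}$ is the standard operator on $S^2\times E_{x_0}$. Let $\ell(E,f)$ be the infimum, over these families, of the supremum over $s$ of $\sum d_i^2$, where $(d_i)$ is the splitting type of $D_s$. This definition involves no connection. By Lemma \ref{lem.transport}, $\ell(E,f)$ depends only on the based homotopy class of $f$.

For any unitary $A$ and any $f'\in[f]$, the operators $\db_{f'(s)}$ form such a family. Therefore
\begin{equation}\label{eq.lower}
\sup_s|f'(s)|_A\geq\ell(E,f).
\end{equation}

Suppose now that $A$ has holonomy $U(r)$ and that $l=\ell(E,f)$ is finite. Composing with $\rho$, we may assume that $f$ takes values in $\M$. Let $\R$ consist of the bundles with $\sum d_i^2\leq l$. Since all Dolbeault operators are admissible, a minimizing family defines an element of $\pi_n(\F_\R)$. By Theorem \ref{thm.h}, this element is represented by a based map $f':S^n\to\M_\R$. Then $f'\in[f]$, and equality holds in \eqref{eq.lower}.

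Call a class in $\pi_n(\Omega^2X)$ essential if its image in $\pi_n(\Omega^2BU(r))$ is non-zero. If essential classes exist, then $\pi_{n+2}(X)\neq0$, so $\dim X\geq2$ and Lemma \ref{lem.full} applies. In that case we have shown that
\begin{equation}\label{eq.zeta}
\zeta_{YM}(E,n)=\inf\{\ell(E,f):[f]\text{ essential}\},
\end{equation}
and that every connection with holonomy $U(r)$ attains the infimum over $A$.

The invariants do not depend on the base point, which can be moved by a diffeomorphism isotopic to the identity. So we may assume that $h$ is based. It then induces a bijection $\pi_n(\Omega^2X')\to\pi_n(\Omega^2X)$ that matches the essential classes for $h^*E$ with those for $E$. By definition, $\ell(h^*E,f)=\ell(E,h\circ f)$. If essential classes exist, the theorem follows from \eqref{eq.zeta}. If they do not, both invariants are zero.
\end{proof}

\end{document}
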